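# A short proof of the Grimmett–Janson theorem on random graphs with forbidden vertex degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett and Janson determined the limiting degree distribution, its moments, and the exponential rate of the partition function for $G_{n,\lambda/n}$ conditioned to have all degrees in a given set. We give a short, self-contained proof of their full theorem. The conditioned graph can be generated exactly by drawing one real parameter, drawing independent degrees given that parameter, pairing half-edges at random, and conditioning on an event whose probability is bounded away from zero. The theorem then follows from Laplace's method in one variable and the law of large numbers.

## 1. Introduction

### The theorem

Fix a nonempty set $S\subseteq\{0,1,2,\dots\}$. An *$S$-graph* is a simple graph with all degrees in $S$. Let $\lambda_n\to\lambda>0$ and $p=\lambda_n/n$. Throughout, $n$ is large, and $n$ is even if $S$ contains only odd numbers.

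Let $Z_n$ be the probability that $G_{n,p}$ is an $S$-graph, and let $G_n$ be $G_{n,p}$ conditioned on this event. Write $d_i(G_n)$ for the degree of vertex $i$, and $\pi_n(j)$ for the proportion of vertices of degree $j$.

Let $\phi(\mu)=\sum_{j\in S}\mu^j/j!$. For $\mu>0$, and also for $\mu=0$ if $0\in S$, put
$$
q_\mu(j)=\frac{\mu^j}{j!\,\phi(\mu)}\,\mathbf 1_{\{j\in S\}},
\qquad
\psi(\mu)=\log\phi(\mu)-\frac{\mu\phi'(\mu)}{2\phi(\mu)} .
$$
Thus $q_\mu$ is the Poisson$(\mu)$ law conditioned to lie in $S$, and its mean is $\mu\phi'(\mu)/\phi(\mu)$. Let $E(\lambda)$ be the set of those $\mu$ that satisfy
$$
\frac{\mu\phi'(\mu)}{\phi(\mu)}=\frac{\mu^2}{\lambda}. \tag{1}
$$
In particular, $0\in E(\lambda)$ if and only if $0\in S$.

**Theorem 1** (Grimmett and Janson [7, Theorem 2.1]). *Suppose that $\psi$ has a unique maximum point $\hat\mu$ on $E(\lambda)$. Then, as $n\to\infty$:*

(i) *$\pi_n\to q_{\hat\mu}$ in probability.*

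(ii) *For every $r>0$, $\ \frac1n\sum_i d_i(G_n)^r\to\sum_j j^r q_{\hat\mu}(j)$ in probability. In particular, the number of edges satisfies $e(G_n)/n\to\hat\mu\phi'(\hat\mu)/(2\phi(\hat\mu))$ in probability.*

(iii) *For every $\varepsilon>0$ there is $c=c(\varepsilon,\lambda,S)>0$ such that $\mathbb P\big(d_{\rm TV}(\pi_n,q_{\hat\mu})\ge\varepsilon\big)\le e^{-cn}$ for all large $n$.*

(iv) *$\frac1n\log Z_n\to\psi(\hat\mu)-\lambda/2$.*

### Previous work

The only complete proof I know is the original one [7, Sections 7–9]. It treats multigraphs first, and works in the infinite-dimensional space of degree counts. Its steps are:

1. locating the most likely vector of counts by local perturbations and subsequence arguments;
2. selecting the right root of (1) by Stirling's formula, entropy estimates and truncation;
3. proving concentration by a second subsequence argument, an iterated local improvement, and a bound on the number of vectors;
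4. proving a separate tail estimate to obtain the moments;
5. passing to simple graphs by Janson's theorem [9] on the probability that the configuration model is simple (later reproved in [10]).

Other results cover parts of this ground. Doku-Amponsah and Mörters [5] and Bordenave and Caputo [3] proved large deviation principles for the degree distribution of $G_{n,p}$. These do not give Theorem 1 directly. If any degree is forbidden, the set of laws supported on $S$ has empty interior, so the large deviation lower bound says nothing about $Z_n$. Also, moments are not weakly continuous.

De Panafieu and Ramos [13] counted $S$-graphs with $m$ edges asymptotically, by saddle-point analysis and inclusion–exclusion. They require $2m/n$ to stay in a compact subset of $(\min S,\sup S)$, which excludes the case $\hat\mu=0$.

### What is new

Put $x=p/(1-p)$, so that $nx\to\lambda$. Let
$$
\gamma(\mu)=\sqrt{\frac{2}{\pi x}}\;e^{-\mu^2/(2x)},
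\qquad
U_n=\int_0^\infty\phi(\mu)^n\gamma(\mu)\,d\mu .
$$
Here $\gamma$ is the density of the absolute value of a centred Gaussian variable of variance $x$. The integral is finite because $\phi(\mu)\le e^\mu$. Consider the following experiment.

1. Draw $M>0$ with density $\phi(\mu)^n\gamma(\mu)/U_n$.
2. Given $M$, draw $D_1,\dots,D_n$ independently with law $q_M$.
3. If $\sum_iD_i$ is even, give vertex $i$ a set of $D_i$ *points*, and choose a uniformly random pairing of all the points. Output the multigraph whose edges are the pairs.

The experiment *succeeds* if $\sum_iD_i$ is even and the output is simple. Let $\alpha_n$ be the probability of success.

**Theorem 2.**

(a) *Conditioned on success, the output has the law of $G_n$. Moreover, $Z_n=(1-p)^{\binom n2}\,U_n\,\alpha_n$.*

(b) *Under the hypothesis of Theorem 1, $\liminf\alpha_n>0$.*

The contribution of this paper is the proof of Theorem 1 through Theorem 2. Because the $D_i$ are conditionally independent, steps 1–4 of the original proof are replaced by the two elementary lemmas of Section 3. Janson's theorem is replaced by one double count, in Section 4. No result of [7] and no asymptotic enumeration formula is used. Beyond calculus, we need only the inequalities of Markov, Chebyshev and Hoeffding.

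Several ingredients are borrowed ideas, although all are proved here.

- The random pairing is Bollobás's configuration model [2]. With a fixed parameter in place of $M$, the experiment is essentially the Boltzmann sampler of [13].
- Writing a weighted sum over multigraphs as a Gaussian integral is standard in physics [4, 6, 14]. Söderberg [14] derives a degree distribution from it by assuming a saddle-point approximation. Bauer and Bernard [1] reach similar formulas under a thermodynamic hypothesis. Here the integral is taken over the half-line, where it defines a probability law.
- Section 4 uses the switching method [12]; see also [11]. The lemma there is an explicit form of a special case of [9].
- In Section 5, conditioning on the non-isolated vertices and comparing with the empty graph are ideas from [7, Section 9].

## 2. The experiment is exact

Write $D=(D_1,\dots,D_n)$, and $|d|=\sum_i d_i$ for any sequence $d$.

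*Proof of Theorem 2(a).* Let $d\in S^n$ with $|d|=2m$. The factor $\phi(\mu)^n$ in the density of $M$ cancels the normalising factors of the $q_\mu(d_i)$. By the formula for even Gaussian moments,
$$
\mathbb P(D=d)=\frac{1}{U_n\prod_i d_i!}\int_0^\infty\mu^{2m}\gamma(\mu)\,d\mu
=\frac{(2m-1)!!\;x^m}{U_n\prod_i d_i!}, \tag{2}
$$
where $(-1)!!=1$. There are $(2m-1)!!$ pairings, and each simple graph with degree sequence $d$ arises from exactly $\prod_i d_i!$ of them. Hence, for every $S$-graph $H$ on $\{1,\dots,n\}$,
$$
\mathbb P(\text{the output is }H)=x^{e(H)}/U_n. \tag{3}
$$
Since $\mathbb P(G_{n,p}=H)=(1-p)^{\binom n2}x^{e(H)}$, the two laws are proportional on $S$-graphs. This proves the first claim, and summing over $H$ proves the second. ∎

## 3. The degrees before conditioning

From now on we assume the hypothesis of Theorem 1.

**Lemma 3.** *We have $\frac1n\log U_n\to\psi(\hat\mu)$. For every $\delta>0$ there is $c=c(\delta,\lambda,S)>0$ such that $\mathbb P(|M-\hat\mu|\ge\delta)\le e^{-cn}$ for all large $n$.*

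*Proof.* For $\mu\ge0$ put
$$
f(\mu)=\phi(\mu)e^{-\mu^2/(2\lambda)},\qquad f_n(\mu)=\phi(\mu)e^{-\mu^2/(2nx)} .
$$
Then $U_n=\sqrt{2/(\pi x)}\int_0^\infty f_n^n$, and the density of $M$ is proportional to $f_n^n$.

The function $f$ is continuous, is positive on $(0,\infty)$, and tends to $0$ at infinity. So it attains a positive maximum. At a maximum point $\mu>0$ we have $f'(\mu)=0$, which is (1). If $0$ is a maximum point, then $\phi(0)>0$, so $0\in S$. Thus every maximum point lies in $E(\lambda)$. Since $\log f=\psi$ on $E(\lambda)$,
$$
\hat\mu\text{ is the unique maximum point of } f \text{ on } [0,\infty),\quad\text{and}\quad f(\hat\mu)=e^{\psi(\hat\mu)} . \tag{4}
$$

We have $f_n\to f$ uniformly on compact sets, and for large $n$ both functions are at most $e^{\mu-\mu^2/(4\lambda)}$. Hence $f_n\to f$ uniformly on $[0,\infty)$, and $\int_0^\infty f_n\le C$ for a constant $C$. For $\eta>0$ and closed $T\subseteq[0,\infty)$,
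$$
\int_0^\infty f_n^n\ \ge\ \eta\Big(\min_{[\hat\mu,\hat\mu+\eta]}f_n\Big)^n,
\qquad
\int_T f_n^n\ \le\ C\Big(\sup_T f_n\Big)^{n-1}.
$$
Take $n$th roots, let $n\to\infty$, and then let $\eta\to0$. With $T=[0,\infty)$ this gives $(\int_0^\infty f_n^n)^{1/n}\to f(\hat\mu)$. The first claim follows, as $\sqrt{2/(\pi x)}$ has order $\sqrt n$. With $T=\{\mu\ge0:|\mu-\hat\mu|\ge\delta\}$ it then gives, by (4),
$$
\limsup_{n\to\infty}\ \mathbb P(M\in T)^{1/n}\le\frac{\max_T f}{f(\hat\mu)}<1 .
$$
This is the second claim. ∎

Write $\langle h\rangle_\mu=\sum_j h(j)q_\mu(j)$.

**Lemma 4.** *Let $\varepsilon>0$, and let $h:\{0,1,\dots\}\to\mathbb R$ grow at most exponentially. Then*
$$
\mathbb P\Big(\Big|\frac1n\sum_i h(D_i)-\langle h\rangle_{\hat\mu}\Big|\ge\varepsilon\Big)\to0 .
$$
*If $0\le h\le1$, this probability is $O(e^{-cn})$ for some $c=c(h,\varepsilon,\lambda,S)>0$.*

*Proof.* Each of $\langle h\rangle_\mu$ and $\langle h^2\rangle_\mu$ is an entire function divided by $\phi(\mu)$, and $\phi(\hat\mu)>0$. So we can choose $\delta>0$ such that, on $J=\{\mu\ge0:|\mu-\hat\mu|<\delta\}$, the function $\langle h^2\rangle_\mu$ is bounded and $|\langle h\rangle_\mu-\langle h\rangle_{\hat\mu}|\le\varepsilon/2$. The probability in question is at most
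$$
\mathbb P(M\notin J)+\sup_{\mu\in J}\ \mathbb P\Big(\Big|\frac1n\sum_i h(D_i)-\langle h\rangle_\mu\Big|\ge\frac\varepsilon2\ \Big|\ M=\mu\Big).
$$
The first term is exponentially small by Lemma 3. The second concerns an average of independent, identically distributed variables with mean $\langle h\rangle_\mu$. It is $O(1/n)$ by Chebyshev's inequality. If $0\le h\le1$, it is at most $2e^{-n\varepsilon^2/2}$ by Hoeffding's inequality [8]: an average of $n$ independent $[0,1]$-valued variables differs from its mean by at least $t$ with probability at most $2e^{-2nt^2}$. ∎

## 4. Simple pairings

For a sequence $d$ of nonnegative integers with even sum, let $\sigma(d)$ be the proportion of its pairings that give a simple graph.

**Lemma 5.** *Let $|d|=2m$ and $R\ge1$. If $\sum_i d_i^3\le Rm$ and $m\ge64R^2$, then $\sigma(d)\ge e^{-2R}$.*

*Proof.* Let $\Delta=\max_i d_i$. Then $64\Delta^6\le64R^2m^2\le m^3$, so $4\Delta^2\le m$.

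In a given pairing, a *link* is a set of two distinct adjacent vertices. The *defect* of the pairing is $m$ minus the number of links. Let $N_t$ be the number of pairings of defect $t$, with $N_{-1}=0$. The simple pairings are those of defect $0$. Call a pair *bad* if it is a loop or is parallel to another pair. Call two points *close* if their vertices are equal or adjacent.

A *switching* is the following operation. Choose a bad pair and order it as $(a,b)$. Choose another pair, neither of whose points is close to $a$ or to $b$, and order it as $(y,z)$. Replace the pairs $ab,\ yz$ by $ay,\ bz$.

*Forward count.* A pairing of defect $t\ge1$ has at least $t$ bad pairs. A vertex incident with a bad pair has at most $\Delta-1$ neighbours other than itself. So each of $a,b$ is close to at most $\Delta^2$ points, and at most $2\Delta^2$ pairs are excluded as $yz$. The number of available switchings is therefore at least
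$$2t\cdot2(m-2\Delta^2)\ge2tm .$$

*Effect.* Removing the bad pair $ab$ destroys no link, and $yz$ does not meet the vertices of $a$ and $b$. So $a$ and $b$ remain close. Each new pair joins two distinct, previously non-adjacent vertices. If $yz$ is a loop, no link is destroyed and one or two are created. Otherwise, at most one link is destroyed and two are created. Thus the new defect is $t-1$ or $t-2$.

*Backward count.* The new pairing and $(a,b)$ determine $y$, $z$ and the old pairing. In any pairing, vertex $i$ lies in at most $d_i$ links. So the number of choices of two close points $(a,b)$ is at most
$$
\sum_i d_i^2+\sum_{\text{links }\{i,j\}}2d_id_j
\ \le\ \sum_i d_i^2+\sum_{\text{links }\{i,j\}}(d_i^2+d_j^2)
\ \le\ 2\sum_i d_i^3\ \le\ 2Rm .
$$

Comparing the two counts gives $tN_t\le R(N_{t-1}+N_{t-2})$ for $t\ge1$. Hence the polynomial $N(u)=\sum_tN_tu^t$ satisfies
$$N'(u)\le R(1+u)N(u)\le2R\,N(u)\qquad(0\le u\le1).$$
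So $e^{-2Ru}N(u)$ is nonincreasing on $[0,1]$, and $\sigma(d)=N(0)/N(1)\ge e^{-2R}$. ∎

## 5. The probability of success

*Proof of Theorem 2(b).* If $S=\{0\}$ then $\alpha_n=1$, so assume that $S$ has a least positive element $s$. We consider the three conditions of Lemma 5 in turn.

*Even sum.* Put $\rho(\mu)=\phi(-\mu)/\phi(\mu)=\sum_j(-1)^jq_\mu(j)$. Given $M=\mu$, the sum $|D|$ is even with probability $(1+\rho(\mu)^n)/2$. For even $n$ this is at least $1/2$.

Odd $n$ occur only if $S$ contains an even number. Then $q_{\hat\mu}$ gives positive mass to the even numbers, also when $\hat\mu=0$. So $\rho(\hat\mu)>-1$, and for some $\beta\in(0,1)$ we have $\rho(\mu)^n\ge-\beta^n$ in a fixed neighbourhood of $\hat\mu$. By Lemma 3, in either case
$$\mathbb P(|D|\text{ is even})\ge\tfrac12-o(1).$$

*Third moment.* For $0<\mu\le\hat\mu+1$, we have $\mathbb P(D_1>0\mid M=\mu)\ge q_\mu(s)$, and so
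$$
\mathbb E\big[D_1^3\mid M=\mu,\ D_1>0\big]\le B:=s!\sum_{j\ge s}\frac{j^3(\hat\mu+1)^{j-s}}{j!}<\infty .
$$
Condition on such a value of $M$ and on the set $I=\{i:D_i>0\}$. Then $\sum_iD_i^3$ has mean at most $B|I|$. By Markov's inequality, with conditional probability at least $3/4$,
$$\sum_iD_i^3\le4B|I|\le4B|D| .$$

Put $R=8B$. Since $\mathbb P(M>\hat\mu+1)\to0$, these two steps show that, with probability at least $1/4-o(1)$, the sum $|D|$ is an even number $2m$ and $\sum_iD_i^3\le Rm$. When in addition $m\ge64R^2$, Lemma 5 gives success with conditional probability at least $e^{-2R}$. Therefore
$$
\frac14-o(1)\ \le\ e^{2R}\alpha_n+\sum_{0\le m<64R^2}\mathbb P(|D|=2m). \tag{5}
$$

*Few edges.* If $\hat\mu>0$, then $|D|/n\to\hat\mu^2/\lambda>0$ in probability, by Lemma 4 and (1). So the sum in (5) is $o(1)$.

If $\hat\mu=0$, then $0\in S$. Also $\phi'(0)=f'(0)\le0$ by (4), so $1\notin S$. Thus a sequence $d\in S^n$ with $|d|=2m$ has at most $m$ nonzero entries. For fixed $m$ there are $O(n^m)$ such sequences, and by (2) each has probability $O(n^{-m}/U_n)$. By (3), the output is the empty graph with probability $1/U_n$, so $1/U_n\le\alpha_n$. The sum in (5) is therefore $O(\alpha_n)$.

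In both cases (5) gives $\liminf\alpha_n>0$. ∎

## 6. Proof of Theorem 1

By Theorem 2, for all large $n$ we have $Z_n>0$ and, uniformly over $A\subseteq S^n$,
$$
\mathbb P\big((d_i(G_n))_{i=1}^n\in A\big)
=\mathbb P(D\in A\mid\text{success})
\le\frac{\mathbb P(D\in A)}{\alpha_n}
=O\big(\mathbb P(D\in A)\big).
$$
Hence both conclusions of Lemma 4 hold with $d_i(G_n)$ in place of $D_i$.

Taking $h(j)=j^r$ gives (ii). The statement about edges is the case $r=1$.

For (iii), choose $k$ with $\sum_{j>k}q_{\hat\mu}(j)\le\varepsilon/2$. Then
$$
d_{\rm TV}(\pi_n,q_{\hat\mu})=\sum_j\big(q_{\hat\mu}(j)-\pi_n(j)\big)^+
\le\frac\varepsilon2+\sum_{j=0}^k\big|\pi_n(j)-q_{\hat\mu}(j)\big| .
$$
Apply the exponential bound to the indicator functions of $0,1,\dots,k$, each with tolerance $\varepsilon/(2k+2)$. This gives $\mathbb P(d_{\rm TV}(\pi_n,q_{\hat\mu})\ge\varepsilon)=O(e^{-cn})$ with $c=c(\varepsilon,\lambda,S)>0$. Halving $c$ absorbs the constant for large $n$. This proves (iii), and hence (i).

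Finally, by Theorem 2 and Lemma 3,
$$
\frac1n\log Z_n=\frac{n-1}2\log(1-p)+\frac1n\log U_n+\frac1n\log\alpha_n
\ \longrightarrow\ -\frac\lambda2+\psi(\hat\mu),
$$
which is (iv). ∎

The proof gives slightly more than Theorem 1 states. Part (ii) holds with $j^r$ replaced by any function of at most exponential growth, and Theorem 2 determines $Z_n$ up to a constant factor.
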